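\documentclass[fleqn]{llncs}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{cite}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\ldot}{\mathpunct{.}}
\newcommand{\strat}[2]{(2^{#1})^*\to 2^{#2}}
\newcommand{\dep}[2]{D_{#1\mapsto #2}}
\newcommand{\G}{\mathop{\mathsf{G}}}
\newcommand{\X}{\mathop{\mathsf{X}}}
\newcommand{\R}{\mathbin{\mathsf{R}}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\con}{\mathit{con}}
\newcommand{\shift}{\mathit{shift}}
\newcommand{\match}{\mathit{match}}
\newcommand{\collapse}{\mathit{collapse}}

\title{Classifying HyperLTL Synthesis without Distributed Architectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short, direct proof of the classification of HyperLTL synthesis due to Finkbeiner, Hahn, Lukert, Stenger, and Tentrup: realizability is \textsc{PSpace}-complete for $\exists^*$ formulas, in \textsc{3ExpTime} for $\exists^*\forall^1$ formulas, decidable for linear $\forall^*$ formulas, and undecidable for the prefixes $\forall\forall$ and $\forall\exists$. The proof uses no result on distributed synthesis, tree automata, or HyperLTL satisfiability. Both undecidability results come from one two-line tiling formula with a single input bit. The linear and the $\exists^*\forall^1$ fragment are both decided by one construction on word automata that leaves the states unchanged.
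\end{abstract}

\section{Introduction}

\emph{Hyperproperties}~\cite{CS10} are requirements that compare several executions of a system. The logic HyperLTL~\cite{CFKMRS14} expresses them by placing trace quantifiers in front of an LTL formula. For example,
$\forall\pi\forall\pi'\ldot \G(a_\pi\leftrightarrow a_{\pi'})\rightarrow\G(o_\pi\leftrightarrow o_{\pi'})$
says that the output $o$ reveals nothing about inputs other than $a$. The \emph{synthesis}, or \emph{realizability}, problem asks for a strategy that answers inputs with outputs in such a way that its set of traces satisfies a given formula.

Finkbeiner, Hahn, Lukert, Stenger, and Tentrup~\cite{FHLST18,FHLST20} determined the quantifier prefixes for which this problem is decidable, and found a further decidable class, the \emph{linear} universal formulas. Their argument rests on four separate developments. The $\exists^*$ fragment is reduced to HyperLTL satisfiability~\cite{FH16}. The $\forall^*$ fragment inherits the undecidability of distributed synthesis~\cite{PR90}. The linear and the $\exists^*\forall^1$ fragment are translated into architectures without information forks, which are solved with alternating tree automata~\cite{FS05}. The $\forall^*\exists^*$ fragment encodes Post's correspondence problem. How much of this is needed for the classification?

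In this paper, we show that two observations suffice, besides a direct reduction of the $\exists^*$ fragment to LTL. The first is that a strategy has \emph{exactly one} trace for each input sequence. The trace whose input is that of $\pi$, delayed by one step, can therefore be bound by either quantifier. Since prepending a $0$ to a word commutes with appending a $1$, this one extra trace turns the strategy tree into a grid. This settles $\forall\forall$ and $\forall\exists$ together.

The second observation concerns outputs that may depend on all inputs. Of the inputs hidden from the other outputs, they need to remember only the current state of a deterministic automaton for the specification. We can thus replace them by a \emph{table} with one entry per state, chosen without looking at the hidden inputs. One such step reduces the $\exists^*\forall^1$ fragment to emptiness of a word automaton, and repeated steps do the same for the linear fragment.

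We import only textbook facts about LTL and word automata, and the undecidability of tiling with a fixed corner tile. Everything else is proved below.

\subsubsection{Related Work.}

The closest work is~\cite{FHLST18,FHLST20}, whose approach is extended to HyperQPTL in~\cite{FHHT20}. We keep its consistency argument for the $\exists^*$ fragment and its idea of treating existential witnesses as outputs that see no input. Our equivalence test for universal formulas is the quantifier instantiation of~\cite{FH16}. The bounded synthesis algorithms of~\cite{FHLST18} are independent of the classification and are not treated here.

Schewe~\cite{S14} simplified the undecidability proof for distributed synthesis, which gives a shorter route to the $\forall\forall$ case. Tilings have been used for distributed synthesis~\cite{J07} and for HyperLTL satisfiability~\cite{FKTZ21}. In the latter setting the formula must first force the traces of a grid to exist, whereas a strategy already contains them. The grid $0^*1^*$ inside the binary tree is familiar from undecidable extensions of monadic second-order logic~\cite{T90}.

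Removing the best-informed process first is the standard plan for hierarchical systems~\cite{PR90,KV01,FS05}; a version for games appears in~\cite{MW03}. Writing a positional strategy into the labels is a step in the usual proof that alternation can be removed from tree automata (cf.~\cite{EJ91,MS95}). We apply this step directly to the word automaton, so that the tree automata around it disappear. Tables announced on behalf of a better-informed player occur in~\cite{CD14} and, as \emph{prescriptions}, in decentralized control~\cite{NMT13}. Lemma~\ref{lem:positional} and its proof by signatures are classical~\cite{EJ91}; see~\cite{BMR16} for another use of signatures in distributed synthesis.

\section{Preliminaries}

\paragraph{HyperLTL.}
Let $I$ and $O$ be disjoint finite sets of input and output propositions. A \emph{trace} is an infinite word over $2^{I\cup O}$. A HyperLTL formula consists of a prefix of quantifiers $\forall\pi$ and $\exists\pi$, followed by an LTL formula over the propositions $a_\pi$, where $a\in I\cup O$ and $\pi$ is bound in the prefix. On a set $T$ of traces, the quantifiers range over $T$, and $a_\pi$ holds at time $t$ if $a$ belongs to letter $t$ of the trace assigned to $\pi$. We write $\varphi\equiv\varphi'$ if the two formulas hold on the same sets of traces. The operators next, globally, and release are written $\X$, $\G$, and $\R$.

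For a set $A$ of propositions, $A_\pi=A_{\pi'}$ abbreviates $\bigwedge_{a\in A}(a_\pi\leftrightarrow a_{\pi'})$. The formula
\[
  \dep{A}{C}\coloneqq\forall\pi\forall\pi'\ldot (A_\pi\neq A_{\pi'})\R(C_\pi=C_{\pi'})
\]
says that two traces that agree on $A$ at all times before $t$ agree on $C$ at time $t$. We write $\con(\pi,\pi')$ for the body of $\dep{I}{O}$ and call two traces \emph{consistent} if they satisfy it.

\paragraph{Strategies.}
A \emph{strategy} is a function $f\colon\strat{I}{O}$. Its trace on the input $x_0x_1\cdots\in(2^I)^\omega$ has the letter $x_t\cup f(x_0\cdots x_{t-1})$ at time $t$. We write $f\models\varphi$ if $\varphi$ holds on the set of traces of $f$. A strategy with $I=\emptyset$ is just an infinite word over $2^O$.

For $J\subseteq I$, let $w|_J$ be the word $w$ with each letter intersected with $J$. Then $f\models\dep{J}{C}$ if, and only if, $f(w)\cap C$ depends only on $w|_J$. In particular, every strategy satisfies $\dep{I}{O}$. For $g\colon\strat{J}{C}$ and $f\colon\strat{I}{B}$ with $B\cap C=\emptyset$, we write $g\cup f$ for the strategy $w\mapsto g(w|_J)\cup f(w)$.

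\paragraph{Automata.}
An \emph{automaton} $\aut=\tuple{Q,q_0,\delta,c}$ over a finite set $P$ of propositions has a finite set $Q$ of states, an initial state $q_0$, transitions $\delta\subseteq Q\times2^P\times Q$, and priorities $c\colon Q\to\set{0,\dots,2|Q|}$. An infinite run is \emph{accepting} if the largest priority that occurs infinitely often is even. Our automata are \emph{universal}: a word is accepted if all runs on it are accepting. The automaton is \emph{deterministic} if $\delta$ is a function $Q\times2^P\to Q$. We write $f\models\aut$ if $\aut$ accepts all traces of $f$. We use the following standard facts, the last two of which are usually stated for the dual, nondeterministic automata.
\begin{description}
\item[(F1)] LTL satisfiability is \textsc{PSpace}-complete~\cite{SC85}.
\item[(F2)] An LTL formula can be translated into an equivalent automaton in exponential time~\cite{VW94}.
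\item[(F3)] An automaton can be determinized, and hence tested for emptiness, in time $2^{\mathrm{poly}(|Q|+|P|)}$~\cite{S88,P07}.
\end{description}

\paragraph{Tilings.}
A \emph{tiling system} consists of a finite set $\Theta$ of tiles, a corner tile $d^0\in\Theta$, and relations $H,V\subseteq\Theta^2$. A \emph{tiling} is a map $\tau\colon\nat^2\to\Theta$ such that $\tau(0,0)=d^0$ and, for all $j,k$, we have $(\tau(j,k),\tau(j+1,k))\in H$ and $(\tau(j,k),\tau(j,k+1))\in V$. Letting the rows spell the configurations of a Turing machine gives our last fact.
\begin{description}
\item[(F4)] It is undecidable whether a tiling system has a tiling~\cite{W63,BGG97}.
\end{description}

\paragraph{Games.}
A \emph{game} has a countable set $S$ of positions, an initial position $s_0$, a move function $\Delta\colon S\times2^I\times2^B\to S$, and a bounded priority function $c\colon S\to\nat$. A strategy $f\colon\strat{I}{B}$ and an input $x_0x_1\cdots$ determine the \emph{play} $s_{t+1}=\Delta(s_t,x_t,f(x_0\cdots x_{t-1}))$. The strategy \emph{wins} if, in each of its plays, the largest priority that occurs infinitely often is even. A map $\sigma\colon S\to2^B$ defines the \emph{positional} strategy that outputs $\sigma(s)$ whenever the play is in $s$. For completeness, we prove the one fact about games that we need.

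\begin{lemma}\label{lem:positional}
If some strategy wins a game, then some positional strategy wins it.
\end{lemma}

\begin{proof}
Let $f$ win, let $s(w)$ be the position it reaches on the finite input $w$, and put $c(w)=c(s(w))$. For an odd priority $p$, write $w'\prec_p w$ if $w$ is a proper prefix of $w'$ and the largest priority on the path from $w$ (included) to $w'$ (excluded) is $p$. An infinite descending chain would give a losing play of $f$. So $\prec_p$ is well-founded and has an ordinal rank $r_p(w)=\sup\set{r_p(w')+1\mid w'\prec_p w}$. For every letter $x$, the definition of $\prec_p$ gives
\begin{equation}\label{eq:rank}
  r_p(wx)\le r_p(w)\ \text{ if } c(w)\le p,\qquad r_p(wx)<r_p(w)\ \text{ if } c(w)=p.
\end{equation}
The \emph{signature} of $w$ lists the ranks $r_p(w)$ by decreasing $p$. Signatures are well-ordered lexicographically. For each position $s$ reached by $f$, pick a word $w_s$ of least signature with $s(w_s)=s$, and set $\sigma(s)=f(w_s)$. Elsewhere $\sigma$ is arbitrary.

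On input $x$, the strategy $\sigma$ moves from such a position $s$ to $s'=s(w_sx)$. This position is again reached by $f$, and the signature of $w_{s'}$ is at most that of $w_sx$. Suppose that the largest priority occurring infinitely often in a play $s_0s_1\cdots$ of $\sigma$ is an odd number $p$. Cut off the signatures of the words $w_{s_t}$ after the entry for $p$. By~\eqref{eq:rank}, they eventually never increase, and they decrease infinitely often. This is impossible.\qed
\end{proof}

\section{HyperLTL Synthesis}

In this section, we prove the classification of~\cite{FHLST18}, which is shown in Table~\ref{tab:results}. Fragments are named after their quantifier prefixes.

\begin{table}[t]
\caption{The realizability problem for fragments of HyperLTL.}
\label{tab:results}
\centering
\setlength{\tabcolsep}{5pt}
\begin{tabular}{ccccc}
\hline\noalign{\smallskip}
$\exists^*$ & $\forall^*$, $\exists^*\forall^{>1}$ & linear $\forall^*$ & $\exists^*\forall^1$ & $\forall^*\exists^*$\\
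\noalign{\smallskip}\hline\noalign{\smallskip}
\textsc{PSpace}-complete & undecidable & decidable & \textsc{3ExpTime} & undecidable\\
Theorem~\ref{thm:e} & Theorem~\ref{thm:aa} & Theorem~\ref{thm:linear} & Theorem~\ref{thm:ea} & Theorem~\ref{thm:ae}\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

\begin{definition}[Realizability]
The realizability problem asks, given $I$, $O$, and a HyperLTL formula $\varphi$, whether $f\models\varphi$ for some $f\colon\strat{I}{O}$.
\end{definition}

\subsubsection{$\exists^*$ Fragment.}
Here it suffices to check that the witnesses fit into one strategy.

\begin{theorem}\label{thm:e}
For $\exists^*$ formulas, realizability is \textsc{PSpace}-complete.
\end{theorem}

\begin{proof}
The traces of a strategy are pairwise consistent. Conversely, pairwise consistent traces prescribe at most one output after each finite input, so some strategy has all of them as traces. Hence $\exists\pi_1\cdots\exists\pi_n\ldot\psi$ is realizable if, and only if, the LTL formula $\psi\land\bigwedge_{j<k}\con(\pi_j,\pi_k)$ is satisfiable. This formula has polynomial size, and for $n=1$ it is $\psi$ itself. Both bounds follow from (F1).\qed
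\end{proof}

\subsubsection{$\forall^*$ Fragment.}
Fix a tiling system. Let $I=\set{i}$, and write $0$ and $1$ for the input letters $\emptyset$ and $\set{i}$. Choose $O$ large enough to regard $\Theta$ as a subset of $2^O$. For a tile $d$, let $d_\pi$ be the conjunction of literals saying that the current output of $\pi$ is exactly $d$. Define
\begin{align*}
\shift&\coloneqq\neg i_{\pi'}\land\G(i_\pi\leftrightarrow\X i_{\pi'}),\\
\match&\coloneqq d^0_\pi\land\G\Big(i_\pi\rightarrow\bigvee_{(d,e)\in H}(d_\pi\land\X e_\pi)\Big)\land\G\bigvee_{(d,e)\in V}(d_\pi\land\X e_{\pi'}).
\end{align*}

\begin{theorem}\label{thm:aa}
For $\forall^2$ formulas, realizability is undecidable, even with a single input proposition.
\end{theorem}

\begin{proof}
If $\pi$ has input $\alpha$, then $\shift$ says that $\pi'$ has input $0\alpha$. In that case, if $\pi$ has read $w$ by time $t$, then $\pi'$ has read $0w$ by time $t+1$. So a strategy $f$ satisfies $\forall\pi\forall\pi'\ldot\shift\rightarrow\match$ if, and only if, for all $w\in\set{0,1}^*$,
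\begin{equation}\label{eq:grid}
  f(\epsilon)=d^0,\qquad (f(w),f(w1))\in H,\qquad (f(w),f(0w))\in V.
\end{equation}
If $f$ satisfies~\eqref{eq:grid}, then $\tau(j,k)=f(0^k1^j)$ is a tiling. If $\tau$ is a tiling, then $f(w)=\tau(|w|_1,|w|_0)$ satisfies~\eqref{eq:grid}, where $|w|_b$ counts the letters $b$ in $w$. The claim follows from (F4).\qed
\end{proof}

Quantifiers over unused variables do not affect realizability, so the theorem covers $\forall^*$ and $\exists^*\forall^{>1}$ as well.

\subsubsection{Linear $\forall^*$ Fragment.}
For a universal formula $\varphi$, let $\collapse(\varphi)$ be the $\forall^1$ formula obtained by identifying all its trace variables.

\begin{definition}[Linear formulas~\cite{FHLST18}]
A universal formula $\varphi$ is \emph{linear} if there are an enumeration $o_1,\dots,o_r$ of $O$ and sets $J_1\subseteq\dots\subseteq J_r\subseteq I$ with
\begin{equation}\label{eq:linear}
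  \varphi\land\dep{I}{O}\ \equiv\ \collapse(\varphi)\land\bigwedge_{k=1}^r\dep{J_k}{\set{o_k}}.
\end{equation}
\end{definition}

We remove the levels of this chain one at a time. Let $J\subseteq I$, and split the outputs into a set $C$, which may depend only on $J$, and a set $B$, which may depend on all of $I$. Let $\aut=\tuple{Q,q_0,\delta,c}$ be a deterministic automaton over $I\cup C\cup B$. We use the pairs in $B\times Q$ as new outputs, and read a valuation $Z\subseteq B\times Q$ as a \emph{table} with entries $Z(q)=\set{b\mid(b,q)\in Z}$. The automaton $\aut'$ over $J\cup C\cup(B\times Q)$ has the states, initial state, and priorities of $\aut$, and the transitions
\begin{equation}\label{eq:table}
  q\ \xrightarrow{\ (x\cap J)\,\cup\,y\,\cup\,Z\ }\ \delta(q,\,x\cup y\cup Z(q))
\end{equation}
for all $q\in Q$, $x\subseteq I$, $y\subseteq C$, and $Z\subseteq B\times Q$. Thus $\aut'$ looks up the outputs $B$ in the table and branches universally over the inputs outside $J$.

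\begin{lemma}\label{lem:table}
For every $g\colon\strat{J}{C}$, the following are equivalent.
\begin{enumerate}
\item There is an $f\colon\strat{I}{B}$ with $g\cup f\models\aut$.
\item There is an $h\colon\strat{J}{B\times Q}$ with $g\cup h\models\aut'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the game with positions $(u,q)\in(2^J)^*\times Q$ of priority $c(q)$, initial position $(\epsilon,q_0)$, and moves
\[
  \Delta((u,q),x,z)=\big(u\cdot(x\cap J),\ \delta(q,\,x\cup g(u)\cup z)\big).
\]
The state sequences of the plays of a strategy $f$ are the runs of $\aut$ on the traces of $g\cup f$. So the first statement says that some strategy wins.

Positional strategies $\sigma$ correspond bijectively to functions $h$ by $\sigma(u,q)=h(u)(q)$. On the input $x_0x_1\cdots$, the play of $\sigma$ has $u_t=(x_0\cdots x_{t-1})|_J$ and $q_{t+1}=\delta(q_t,\,x_t\cup g(u_t)\cup h(u_t)(q_t))$. By~\eqref{eq:table}, as the input varies, these state sequences are exactly the runs of $\aut'$ on the traces of $g\cup h$. So the second statement says that some positional strategy wins. Now apply Lemma~\ref{lem:positional}.\qed
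\end{proof}

\begin{theorem}\label{thm:linear}
For linear $\forall^*$ formulas, realizability is decidable. It is also decidable whether a universal formula is linear.
\end{theorem}

\begin{proof}
We first find an enumeration and a chain that satisfy~\eqref{eq:linear}, if there are any, by testing the finitely many candidates. Both sides of~\eqref{eq:linear} can be written in the form $\forall\pi_1\cdots\forall\pi_n\ldot\psi$ with the same $n$. Such a formula holds on $T$ if, and only if, it holds on all subsets $\set{t_1,\dots,t_n}$ of $T$. It holds on $\set{t_1,\dots,t_n}$ if, and only if, the tuple $(t_1,\dots,t_n)$ satisfies the LTL formula $\bigwedge_{1\le k_1,\dots,k_n\le n}\psi(\pi_{k_1},\dots,\pi_{k_n})$. Each test is thus an equivalence of two LTL formulas, which is decidable by (F1).

Given the chain, put $O_k=\set{o_k}$ for $1\le k\le r$. Extend it by $J_0=\emptyset$ and $J_m=I$, where $m=r+1$ and $O_0=O_m=\emptyset$. Let $\aut$ be an automaton for the body of $\collapse(\varphi)$. Since every strategy satisfies $\dep{I}{O}$, equivalence~\eqref{eq:linear} shows that $\varphi$ is realizable if, and only if,
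\begin{equation}\label{eq:chain}
  f_0\cup\dots\cup f_m\models\aut\quad\text{for some strategies } f_k\colon\strat{J_k}{O_k}.
\end{equation}
We decide~\eqref{eq:chain} by induction on $m$, for all chains $\emptyset=J_0\subseteq\dots\subseteq J_m$, disjoint output sets $O_k$, and automata $\aut$ over $J_m\cup O_0\cup\dots\cup O_m$. For $m=0$, it says that $\aut$ accepts some word. For $m>0$, determinize $\aut$ and apply Lemma~\ref{lem:table} with $I=J_m$, $J=J_{m-1}$, $B=O_m$, and $g=f_0\cup\dots\cup f_{m-1}$. This replaces $\aut$ by $\aut'$, which does not depend on $g$, and $f_m$ by a strategy $h$ with the same inputs as $f_{m-1}$. Adding $O_m\times Q$ to $O_{m-1}$ merges $h$ into $f_{m-1}$ and gives an equivalent instance of~\eqref{eq:chain} for $m-1$.\qed
\end{proof}

\subsubsection{$\exists^*\forall^1$ Fragment.}
This fragment needs a single application of Lemma~\ref{lem:table}.

\begin{theorem}\label{thm:ea}
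For $\exists^*\forall^1$ formulas, realizability is in \textsc{3ExpTime}.
\end{theorem}

\begin{proof}
Let $\varphi=\exists\pi_1\cdots\exists\pi_n\forall\pi\ldot\psi$. Identify each $a_\pi$ with $a$, and let $C=\set{a_{\pi_k}\mid a\in I\cup O,\ 1\le k\le n}$. A strategy $g\colon\strat{\emptyset}{C}$ is then an $n$-tuple of traces. Let $\aut$ be a deterministic automaton over $I\cup C\cup O$ for
\[
  \psi\land\bigwedge_{k=1}^n\con(\pi_k,\pi).
\]
A trace belongs to a strategy $f$ if, and only if, it is consistent with all traces of $f$: for the ``if'' direction, compare it with the trace of $f$ on the same input. Hence $f\models\varphi$ if, and only if, $g\cup f\models\aut$ for some $g$. Apply Lemma~\ref{lem:table} with $J=\emptyset$ and $B=O$. As $g\cup h$ is then an arbitrary infinite word, $\varphi$ is realizable if, and only if, $\aut'$ accepts some word.

By (F2) and (F3), $\aut$ is computed in doubly exponential time. So $\aut'$ has doubly exponentially many states and propositions. It can be written down and, by (F3), tested for emptiness in triply exponential time.\qed
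\end{proof}

\subsubsection{$\forall^*\exists^*$ Fragment.}
The remaining case needs no new encoding.

\begin{theorem}\label{thm:ae}
For $\forall^1\exists^1$ formulas, realizability is undecidable, even with a single input proposition.
\end{theorem}

\begin{proof}
For each trace $\pi$ of a strategy, exactly one trace $\pi'$ of that strategy satisfies $\shift$. Thus $\forall\pi\exists\pi'\ldot\shift\land\match$ is satisfied by the same strategies as the formula $\forall\pi\forall\pi'\ldot\shift\rightarrow\match$ in the proof of Theorem~\ref{thm:aa}.\qed
\end{proof}

\begin{corollary}
Realizability is decidable for the formulas with a given quantifier prefix if, and only if, no universal quantifier in the prefix is followed by another quantifier.
\end{corollary}

\begin{proof}
The prefixes with this property are $\exists^n$ and $\exists^n\forall$, which are covered by Theorems~\ref{thm:e} and~\ref{thm:ea}. Every other prefix contains $\forall\forall$ or $\forall\exists$. Let its remaining quantifiers bind unused variables, and apply Theorem~\ref{thm:aa} or~\ref{thm:ae}.\qed
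\end{proof}

\section{Conclusion}

We have proved the full classification of HyperLTL realizability, including its complexity bounds, without passing through distributed synthesis. Once a universal quantifier is followed by a second quantifier of either kind, a formula can compare $f(w)$ with both $f(w1)$ and $f(0w)$, and so describe a tiling. In the linear and the $\exists^*\forall^1$ fragment, the outputs are ordered by the inputs they see, and replacing the best-informed outputs by tables leads to the emptiness problem for a word automaton.

\end{document}
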